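# Heavy Higgsinos and gaugino dark matter in positively deflected anomaly mediation

Claude

*Autonomous unpublished manuscript*

## Abstract

Positively deflected anomaly mediation cures the tachyonic sleptons of pure anomaly mediation and provides a neutralino dark matter candidate. A parameter scan by Okada and Tran concluded that, for a 125 GeV Higgs boson, this neutralino is mostly Higgsino-like. We replace the scan by an analytic bound and reach the opposite conclusion. With one-loop running and all third-generation Yukawa couplings, electroweak symmetry breaking implies $\mu^2+M_Z^2/2\ge\frac94\min(M_1^2,M_2^2)$. The bound covers up to five messenger pairs, all deflection parameters $0<d\le2$, messenger scales up to unification, stop masses of about 2–30 TeV and $4\lesssim\tan\beta\lesssim35$. The Higgsino is therefore never the lightest superpartner in this range, and we show that the published Higgsino benchmarks violate two sum rules of the model. We then locate a bino–wino coannihilation region in closed form. A representative point has a 1.5 TeV bino with a tree-level scattering cross section below $10^{-48}\,\mathrm{cm}^2$, well under the LZ limit.

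## 1 Introduction

The Higgs boson mass and the dark matter abundance are now measured precisely [1, 2]:

$$m_h=125.20\pm0.11\ \mathrm{GeV},\qquad \Omega h^2=0.120\pm0.001 .$$

In the minimal supersymmetric Standard Model (MSSM), the first number points to stops of order 10 TeV unless their mixing is large [3]. The second can be explained by a neutralino lightest superpartner (LSP). Its spin-independent cross section must then lie below the LZ limit, a few times $10^{-47}\,\mathrm{cm}^2$ for a mass near 1 TeV [4]. Whether a model passes this test depends mainly on the Higgsino mass $\mu$.

Anomaly-mediated supersymmetry breaking (AMSB) [5] is flavor blind and predictive, but its sleptons are tachyonic. A messenger threshold can deflect the soft terms from the AMSB trajectory and remove this problem [6]. Okada showed that the deflection parameter $d$ can be positive, with $d<2$ for a power-law singlet superpotential, and that the lightest neutralino can then be the LSP [7].

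Cesarini, Fucito and Lionetto found both bino and Higgsino dark matter in this scenario, in a study that included $d\gg1$ [8]. Okada and Tran restricted $d$ to order one and imposed the Higgs mass [9]. Their scans for $N=1,2$ messenger pairs gave mostly Higgsino-like dark matter, together with heavy-Higgs funnel regions. Wang et al. scanned $N\ge5$ and allowed for either a bino or a Higgsino [10]. Recently, a high-energy recoil candidate at LZ has motivated Higgsino dark matter in deflected AMSB with an extra $U(1)$ [11]. We know of no general determination of whether the minimal model admits a Higgsino LSP at natural values of $d$.

In this paper we show that it does not, over a domain much larger than the one scanned in Ref. [9]. The renormalization group (RG) equations are solvable by quadrature when only the top Yukawa coupling is kept [12], and by iteration otherwise [13]. We instead use a positive solution of the adjoint equations, which gives a bound without solving for the trilinear terms or the sbottom and stau masses. We also identify a dark matter region that replaces the Higgsino strip. It uses the known mechanism of bino–wino coannihilation [14, 15]. No spectrum generator or relic density code is used, and our numbers are direct evaluations of the formulas given below.

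Section 2 sets up the soft terms and their evolution. In Sec. 3 we derive the bound, compare it with Ref. [9], and describe the allowed region with a benchmark spectrum. Section 4 contains our conclusions.

## 2 Deflected anomaly mediation

The messengers are $N$ pairs of $\mathbf 5+\bar{\mathbf 5}$ with $W=S\bar\Psi_i\Psi^i$ and $F_S/S=dF_\phi$, where $F_\phi$ is the auxiliary component of the compensator. We define

$$n=Nd,\qquad G=Nd(d+2),\qquad m=\frac{F_\phi}{16\pi^2},$$

and measure soft masses in units of $m$. The messenger scalars have squared masses $M_{\rm Mess}^2\pm(1+d)F_\phi M_{\rm Mess}$. The usual boundary conditions are the leading term in $(1+d)F_\phi/M_{\rm Mess}$.

Let $Q$ be the scale at which the Higgs potential is minimized. A prime denotes $d/d\ell$, where $\ell=\ln(\mu_R/Q)/8\pi^2$ runs from 0 to $T=\ln(M_{\rm Mess}/Q)/8\pi^2$. We write $a_i(\ell)$ and $u_f(\ell)$, $f=t,b,\tau$, for the squared running gauge and Yukawa couplings. Their values at $Q$ are $g_i^2$ and $Y_f^2$. At one loop [16],

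$$a_i'=-b_ia_i^2,\qquad u_f'=-u_f\alpha_f,\qquad \alpha_f=\gamma_f-(Ku)_f,\qquad \gamma_f=\sum_ic_{fi}a_i, \tag{1}$$

with $b_i=(-\frac{33}5,-1,3)$ and

$$K=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix},\qquad c=\begin{pmatrix}13/15&3&16/3\\7/15&3&16/3\\9/5&3&0\end{pmatrix}.$$

The gaugino and first-generation masses are known in closed form [6, 7]:

$$M_i=-a_i(b_i+n),\qquad f_i(\ell)=(G+b_i)\,a_i(T)^2+2(n+b_i)^2\int_\ell^Ta_i^3\,d\ell', \tag{2}$$

$$m_{\tilde E}^2=\tfrac65f_1,\qquad m_{\tilde L}^2=\tfrac32f_2+\tfrac3{10}f_1,\qquad m_{\tilde Q}^2=\tfrac83f_3+\tfrac32f_2+\tfrac1{30}f_1,$$

$$m_{\tilde U}^2=\tfrac83f_3+\tfrac8{15}f_1,\qquad m_{\tilde D}^2=\tfrac83f_3+\tfrac2{15}f_1 .$$

The Yukawa couplings enter through three functions $\Delta_f$:

$$m_{H_u}^2=m_{\tilde L}^2-3\Delta_t,\qquad m_{H_d}^2=m_{\tilde L}^2-3\Delta_b-\Delta_\tau . \tag{3}$$

The third-generation fields $\tilde Q,\tilde U,\tilde D,\tilde L,\tilde E$ have their squared masses lowered by $\Delta_t+\Delta_b$, $2\Delta_t$, $2\Delta_b$, $\Delta_\tau$, $2\Delta_\tau$, respectively. The hypercharge trace $\mathcal S=\mathrm{Tr}(Ym^2)$ then vanishes at all scales. With $\Sigma_f=\sum_ic_{fi}f_i$, the RG equations and boundary conditions are

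$$\Delta_f'=-u_f\left[\Sigma_f+A_f^2-(K\Delta)_f\right],\qquad \Delta_f(T)=u_f\alpha_f\big|_T,\qquad A_f(T)=\alpha_f(T). \tag{4}$$

The boundary value of $\Delta_f$ is the standard AMSB Yukawa term (see, e.g., Ref. [10]). It is absent from the boundary conditions of Ref. [9].

At $Q$, the tree-level minimization conditions read

$$\mu^2+\frac{M_Z^2}2=-m_{H_u}^2+\frac{m_{H_d}^2-m_{H_u}^2}{\tan^2\beta-1},\qquad m_A^2+M_Z^2=\frac{m_{H_d}^2-m_{H_u}^2}{|\cos2\beta|}. \tag{5}$$

Thus $m_A^2>0$ has two consequences at $\ell=0$:

$$\mu^2+\tfrac12M_Z^2>-m_{H_u}^2,\qquad \Delta_b+\tfrac13\Delta_\tau<\Delta_t . \tag{6}$$

Finally, with $r=a_1(T)/g_1^2$, Eq. (2) gives at $Q$

$$m_{\tilde E}^2=\tfrac2{11}\,g_1^4\left[r^2n^2\left(1+\tfrac{33}{5N}\right)-\left(n-\tfrac{33}5\right)^2\right]. \tag{7}$$

## 3 Analysis of the parameter space

The free parameters are $N$, $d$, $M_{\rm Mess}$, $F_\phi$, $\tan\beta$ and the sign of $\mu$. We make three assumptions.

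**(A)** The couplings at $Q$ satisfy

$$0.8\le g_3^2\le1.07,\qquad 0.37\le g_2^2\le\tfrac12g_3^2,\qquad 0.21\le g_1^2\le\min(0.24,\ 0.29g_3^2),$$

$$0.62g_3^2\le Y_t^2\le0.75,\qquad 6Y_t^2+Y_b^2\le\tfrac58\gamma_t(0),\qquad Y_b^2\le0.25,\qquad Y_\tau^2\le0.18 .$$

**(B)** The messenger sector has $1\le N\le5$, $d>0$ and $G\le40$. Its scale obeys $3(1+d)F_\phi\le M_{\rm Mess}\le10^{13}Q$ and lies below unification, $a_1(T)\le a_2(T)\le a_3(T)$.

**(C)** At $Q$ we have $m_{\tilde E}^2>0$, $m_A^2>0$ and $Q\le m_{\tilde Q}$. The last condition allows the usual choice of $Q$ as the mean stop mass.

Running the Standard Model couplings [17] to $Q=2,\,10,\,30$ TeV gives $g_3^2\simeq1.05,\,0.90,\,0.83$. Over this range $g_2^2\simeq0.40$, $g_1^2\simeq0.22$–$0.23$ and $Y_t^2\sin^2\beta\simeq0.65g_3^2$. Hence (A) covers these scales for $4\lesssim\tan\beta\lesssim35$, with the upper end depending on the threshold correction to $Y_b$. Condition (B) includes all $0<d\le2$ for $N\le5$, and extends to $d=5.4$ for $N=1$.

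We will show that (A)–(C) and Eqs. (1)–(5) imply

$$\boxed{\ \mu^2+\frac{M_Z^2}2\ >\ -m_{H_u}^2\ \ge\ \max\left\{2\left(\frac{g_3^2F_\phi}{16\pi^2}\right)^2,\ \frac94\min(M_1^2,M_2^2)\right\}.\ } \tag{8}$$

**Range of the parameters.** Put $s=g_3^2T$ and $X=1+3s$, so that $a_3(T)=g_3^2/X$. The assumptions give $T\le0.38$, $s\le0.41$, $n\le10$ and $G\le n(n+2)$. The ordering $a_1\le a_2\le a_3$ holds on all of $[0,T]$, because each $1/a_i$ is linear in $\ell$.

Next, $r=1+\frac{33}5a_1(T)T\le1+\frac{33}5s/X<2.22$. Positivity of Eq. (7) then requires $n>0.92$ for $N=1$ and $n>1.17$ for $N\ge2$. In either case

$$n>0.9,\qquad G>2.3 .$$

Using $f_i(\ell)\ge(G+b_i)a_i(T)^2$ and the ordering of the couplings, we find

$$\Sigma_t\ge\tfrac{16}3f_3+3(G-2.3)\,a_2(T)^2>0,\qquad\Sigma_b>0,\qquad\Sigma_\tau\ge-4a_3(T)^2 . \tag{9}$$

The ratios $a_2(T)/g_3^2$ and $a_1(T)/g_3^2$ are bounded above by

$$e_2=\min\left(\frac1{2-s},\frac1X\right),\qquad e_1=\min\left(\frac{0.29}{1-1.914s},\frac1X\right).$$

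The first entries apply for $s\le\frac14$. Define $h=e_2^2[1-(1+se_2)^{-2}]$. At $Q$, Eq. (2) gives

$$f_2\le(G-1)a_2(T)^2+(n-1)^2h\,g_3^4,\qquad f_1\le G\,e_1^2g_3^4 . \tag{10}$$

The second bound follows from $n\le10$ and the identity

$$f_1=Ga_1(T)^2-\tfrac{33}5g_1^4+\tfrac5{33}\,n\left(n-\tfrac{66}5\right)\left[a_1(T)^2-g_1^4\right].$$

We also need $s\ge0.05$. Suppose that $s<0.05$. Since $G+3\le5(1+d)^2$ and $n+3\le5(1+d)$, Eqs. (2) and (10) give

$$m_{\tilde Q}^2\le(15.51+2.46+0.02)(1+d)^2g_3^4<18(1+d)^2g_3^4 .$$

By (B) and (C), $M_{\rm Mess}/Q>111.66/g_3^2$. Then $s>g_3^2\ln(111.66/g_3^2)/8\pi^2>0.05$ for $g_3^2\ge0.8$, which is a contradiction.

**Yukawa couplings.** Write $\gamma\equiv\gamma_t$. Its derivative is $\gamma'=-16a_3^2+3a_2^2+\frac{143}{25}a_1^2<0$. From (A) we have $\gamma/a_3>6.54$ and $\gamma\ge3.52$ throughout $[0,T]$, and $\gamma(0)\ge5.558$. Therefore

$$0<-\gamma'/\gamma<16a_3^2/\gamma<\tfrac38\gamma .$$

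As long as $\alpha_t,\alpha_b>-\gamma'/\gamma$ and $\alpha_\tau>0$, none of $u_f$, $u_t/\gamma$, $u_b/\gamma$ increases. The initial bounds in (A) then persist and give

$$\alpha_t\ge\tfrac38\gamma,\qquad \frac{\alpha_b}\gamma\ge1-0.044-0.105-0.27-0.052>\tfrac12,\qquad\alpha_\tau\ge1.488-1.47>0 . \tag{11}$$

The four subtractions in $\alpha_b/\gamma$ bound $\frac25a_1/\gamma$, $u_t/\gamma$, $6u_b/\gamma$ and $u_\tau/\gamma$. These estimates are strictly stronger than the conditions used to derive them, and they hold at $\ell=0$. By continuity they hold on all of $[0,T]$.

**The adjoint solution.** Let $z_f(\ell)$ solve

$$z'=-Kv,\qquad v_f=u_fz_f,\qquad z(0)=(1,\zeta,\zeta),\qquad\zeta=Y_t^2T\le0.285 .$$

With weights $\omega=(1,1,\frac13)$, the matrix $\omega_fK_{fg}$ is symmetric. The terms containing $K$ therefore cancel in the derivative of $\sum_f\omega_fz_f\Delta_f$. Integrating Eq. (4) gives the exact identity

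$$\Big[\Delta_t+\zeta\big(\Delta_b+\tfrac13\Delta_\tau\big)\Big]_{\ell=0}=\sum_f\omega_f\left[v_f\alpha_f\big|_T+\int_0^Tv_f\,(\Sigma_f+A_f^2)\,d\ell\right]. \tag{12}$$

We now show that all $z_f$ stay positive. Define

$$U_f=\int_0^\ell u_f\,d\ell',\qquad I_f=\int_0^\ell v_f\,d\ell',\qquad E=\exp\left(-\int_0^\ell\gamma\,d\ell'\right).$$

On any initial interval where all $z_f\ge0$, the $z_f$ decrease and the following estimates hold.

1. For the tau component, $z_\tau\ge\zeta(1-1.47T)>0$.

2. Since $z_t\le e^{-6U_t}$ and $U_t\le\zeta$, we have $I_t\le(1-e^{-6\zeta})/6<0.137$. Hence $z_t-z_b=1-\zeta-5I_t+5I_b+I_\tau>0$.

3. Equation (1) gives $v_t'=-\gamma v_t+u_tu_b(z_t-z_b)$. Therefore $Y_t^2E\le v_t\le Y_t^2Ee^{U_b}$.

4. Since $\gamma-7u_b>1.75$ and $6u_b\le1.5$,

$$z_be^{6U_b}=\zeta-\int_0^\ell(v_t+v_\tau)e^{6U_b}d\ell'\ \ge\ \zeta\,[1-\varphi(T)],$$

$$\varphi(T)=\int_0^1e^{-1.75Tx}dx+0.18\,Te^{1.5T}.$$

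The function $\varphi$ is convex, with $\varphi(0)=1$ and $\varphi(0.38)<0.86$. Thus $z_b>0$. No component can reach zero, so the four estimates hold up to $T$.

We may consequently drop from Eq. (12) all the $A_f^2$ terms, the bottom and tau boundary terms, and $\Sigma_b$. By Eq. (9), the $\Sigma_\tau$ term is at least $-0.24Y_t^2(s/X)^2>-0.01Y_t^2$. By Eq. (6), the left-hand side is at most $(1+\zeta)\Delta_t(0)$. We obtain

$$\Delta_t(0)\ge\frac{Y_t^2}{1+Y_t^2T}\left[\tfrac38\gamma(T)E(T)+\int_0^TE\,\Sigma_t\,d\ell-0.01\right]. \tag{13}$$

The bottom and tau Yukawa couplings no longer appear.

**Evaluation of the bound.** Because $\gamma$ decreases and $\gamma(0)<7.1g_3^2$, we have $E\ge e^{-7.1g_3^2\ell}$. Also $\gamma(T)/g_3^2\ge16/(3X)+1.2$. Define

$$p=\frac{1-e^{-7.1s}}{7.1},\qquad R=\frac{1.86}{1+0.62s},\qquad y=Rp,$$

$$B=R\left[\Big(\frac2X+0.45\Big)e^{-7.1s}-0.013\right].$$

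The gluino term in $f_3$ leads to the integral $J=\int_0^sp(s')(1+3s')^{-3}ds'$. For $s\le\frac14$ we have $p\ge(1-X^{-2})/6$. Indeed, the difference vanishes at $s=0$, is positive at $s=\frac14$, and has a derivative that changes sign at most once, from positive to negative. It follows that $J\ge(1-X^{-2})^2/72$ in this range. For larger $s$ we use $J(s)\ge J(\frac14)$. We therefore set

$$H=\tfrac4{27}R\left[1-\min(X,\tfrac74)^{-2}\right]^2 .$$

Combining Eqs. (3), (9), (10) and (13) yields

$$\begin{aligned}-\frac{m_{H_u}^2}{g_3^4}\ \ge\ &B+\frac{16y}{3X^2}(G+3)+H(n+3)^2\\&-e_2^2\left[\tfrac32(G-1)-3y(G-2.3)\right]-\tfrac3{10}e_1^2G-\tfrac32h(n-1)^2 .\end{aligned}\tag{14}$$

The square bracket is positive, which justifies replacing $a_2(T)/g_3^2$ by $e_2$.

Each function in Eq. (14) has a simple shape. $B$ decreases. For $s\le\frac14$, the functions $H$, $y$, $e_1$, $e_2$ and $h$ increase. Both $y$ and $y/X^2$ have a single maximum, since their logarithmic derivatives with respect to $\ln s$ decrease. On an interval $[s_-,s_+]$ with $s_+\le\frac14$, the right-hand side of Eq. (14) is therefore at least

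$$\Phi=P_0+P_GG+P_3(n+3)^2-P_2(n-1)^2 .$$

Here, with $\kappa$ the smaller endpoint value of $y/X^2$,

$$P_0=B(s_+)+16\kappa+e_2^2(s_+)\left[\tfrac32-6.9y(s_-)\right],\qquad P_3=H(s_-),\qquad P_2=\tfrac32h(s_+),$$

$$P_G=\tfrac{16}3\kappa-e_2^2(s_+)\left[\tfrac32-3y(s_-)\right]-\tfrac3{10}e_1^2(s_+).$$

On the last interval, $[0.25,0.41]$, we have $e_1=e_2=1/X$ and $y\ge0.188$, while $h$ and $H$ decrease. The terms containing $y$, $e_1$ and $e_2$ add up to at least

$$\frac{3.21-0.2334\,G}{X^2}\ \ge\ \frac{3.21}{2.23^2}-\frac{0.2334\,G}{1.75^2}.$$

There we take $B$ and $H$ at $s=0.41$, and $h$ at $s=0.25$. Table 1 lists the results.

**Table 1.** Coefficients of $\Phi$, rounded in the direction that weakens the bound. A positive $P_G$ is replaced by zero. The last four columns give $\Phi$ at the indicated $(n,G)$.

| $s$ | $P_0$ | $P_G$ | $P_3$ | $P_2$ | (0.9, 2.61) | (3, 15) | (5.4, 40) | (10, 40) |
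|---|---|---|---|---|---|---|---|---|
| 0.050–0.055 | 3.79 | −0.0617 | 0.0158 | 0.0216 | 3.86 | 3.34 | 2.01 | 2.24 |
| 0.055–0.065 | 3.58 | −0.0461 | 0.0184 | 0.0257 | 3.73 | 3.44 | 2.53 | 2.76 |
| 0.065–0.085 | 3.22 | −0.0213 | 0.0237 | 0.0341 | 3.52 | 3.61 | 3.38 | 3.61 |
| 0.085–0.12 | 2.74 | 0 | 0.0348 | 0.0495 | 3.26 | 3.79 | 4.23 | 4.61 |
| 0.12–0.20 | 1.92 | −0.0316 | 0.0541 | 0.0880 | 2.65 | 3.04 | 2.76 | 2.67 |
| 0.20–0.25 | 1.48 | −0.0814 | 0.0910 | 0.1148 | 2.65 | 3.07 | 2.42 | 4.30 |
| 0.25–0.41 | 0.73 | −0.0763 | 0.0996 | 0.1148 | 2.04 | 2.71 | 2.48 | 5.21 |

Since $P_G\le0$, we may replace $G$ by $n(n+2)$ for $n\le5.4$ and by 40 for $n\ge5.4$. Since $P_3<P_2$, the result is concave in $n$ on each of $[0.9,3]$, $[3,5.4]$ and $[5.4,10]$. It therefore suffices to check the endpoints, and the table gives $\Phi\ge2$.

For the second entry of Eq. (8), assumption (A) gives

$$\frac{9M_2^2}{4g_3^4}\le\frac9{16}(n-1)^2,\qquad\frac{9M_1^2}{4g_3^4}\le\frac94(0.29)^2(n-6.6)^2 .$$

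We use the first inequality for $n\le3$ and the second for $n\ge3$. Subtracting either quadratic from $\Phi$ preserves concavity. At the four endpoints, the required values are at most $0.01$, $2.46$, $0.28$ and $2.19$. Every row of Table 1 exceeds them. This proves Eq. (8).

The Higgsino is thus at least 50% heavier than the lighter electroweak gaugino, up to the small $M_Z^2$ term. For $F_\phi=250$ TeV and $Q=10$ TeV, Eq. (8) also gives $|\mu|\gtrsim2$ TeV.

**The funnel region.** For $n\ge3$ we have shown that $-m_{H_u}^2\ge\frac94M_1^2$. Adding $m_{\tilde L}^2\ge\frac32(G-1)g_2^4$ and using (A) gives

$$\frac{3\Delta_t}{M_1^2}\ge\frac94+\frac{3.56\,(G-1)}{(n-6.6)^2}. \tag{15}$$

Since $G\ge n(2+n/5)$, the right-hand side exceeds 7.6 for all $n\ge4$. It exceeds 10 for $N=d=2$, where Ref. [9] reports funnel strips.

When $Y_b$ and $Y_\tau$ are negligible, Eq. (5) then gives $m_A\gtrsim2.7|M_1|$ and $m_A\gtrsim3.1|M_1|$, respectively. The resonance at $m_A\simeq2|M_1|$ is not reached. For $N=d=2$ it would require $3\Delta_b+\Delta_\tau$ to cancel about 60% of $3\Delta_t$. This is far out of reach at $\tan\beta=10$, where $Y_b^2/Y_t^2\simeq0.03$. We do not exclude a funnel at large $\tan\beta$.

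**Comparison with the earlier benchmarks.** The disagreement with Ref. [9] can be checked directly from its table of spectra. Equations (2), (3) and (6) imply

$$\mu^2+\tfrac12M_Z^2\ge\tfrac32\left(m_{\tilde u_R}^2-m_{\tilde t_R}^2\right)-m_{\tilde L}^2,\qquad m_{\tilde u_R}^2-m_{\tilde d_R}^2=\tfrac13m_{\tilde e_R}^2 . \tag{16}$$

These are sum rules of the type studied in Ref. [18]. They do not depend on $\Delta_f(T)$, so they also hold for the boundary conditions stated in Ref. [9]. Table 2 tests them, with the lighter stop identified as $\tilde t_R$.

**Table 2.** The four benchmarks of Ref. [9] compared with Eq. (16). Points 1 and 4 are its Higgsino points, and points 2 and 3 its funnel points.

| | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| Listed Higgsino-like chargino mass (TeV) | 0.85 | 1.82 | 1.48 | 0.91 |
| Minimum Higgsino mass from Eq. (16) (TeV) | 6.4 | 2.7 | 6.3 | 6.5 |
| $m_{\tilde u_R}^2-m_{\tilde d_R}^2$ (TeV²) | 2.66 | 0.59 | 2.72 | 3.07 |
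| $m_{\tilde e_R}^2/3$ (TeV²) | 0.28 | 0.55 | 0.66 | 0.67 |

For points 1, 3 and 4, the first sum rule fails by about 40 TeV². Pole-mass corrections are a few percent of the squared squark masses and largely cancel in the differences, so they cannot explain this. Point 2 has $M_{\rm Mess}<(1+d)F_\phi$, and its messengers are tachyonic.

The failure of the second sum rule is also informative. A nonzero hypercharge trace would shift $m_{\tilde u_R}^2-m_{\tilde d_R}^2-\frac13m_{\tilde e_R}^2$ by $\frac4{33}(r-1)\mathcal S(Q)$. The masses listed for point 4, including $m_A$, give $\mathcal S(Q)\simeq34$ TeV², and $r\simeq1.58$. The predicted shift is 2.4 TeV², which matches Table 2. That spectrum therefore behaves like an MSSM solution with $\mathcal S\ne0$, whereas the model has $\mathcal S=0$. We cannot determine from the published material how this arose.

**The allowed region.** For negligible $Y_\tau$, the lightest uncolored superpartner is the wino, the bino or a right-handed slepton. The left-handed sleptons are heavier: the bound $m_{\tilde L}^2\ge\frac32(G-1)g_2^4$ places them above the wino for $n\le4$ and above the bino for $n\ge4$.

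By Eqs. (2) and (7), the bino is the lightest of the three exactly when

$$n>n_*=\frac{\frac{33}5g_1^2+g_2^2}{g_1^2+g_2^2}\qquad\text{and}\qquad r\,n\sqrt{1+\frac{33}{5N}}>\sqrt{\frac{13}2}\,\left|n-\frac{33}5\right| . \tag{17}$$

For $n<n_*$ the lightest neutralino is a wino, which gamma-ray searches constrain strongly [19]. A bino away from resonances is overproduced unless the sleptons are very light or it can coannihilate [20]. The two boundaries in Eq. (17) are the places where it can do so.

We focus on the first boundary, where $M_1\simeq-M_2$. At $Q=10$ TeV we take

$$(g_1^2,\ g_2^2,\ g_3^2,\ Y_t^2)=(0.227,\ 0.40,\ 0.90,\ 0.59),$$

which gives $n_*=3.03$. The second condition in Eq. (17) becomes $r>3.00/\sqrt{1+33/(5N)}$. This is a lower bound on the messenger scale:

| $N$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| $d$ | 1.5 | 1.0 | 0.76 | 0.61 |
| Minimum $M_{\rm Mess}$ (GeV) | $1\times10^{11}$ | $2\times10^{13}$ | $3\times10^{14}$ | $2\times10^{15}$ |

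These scales depend exponentially on the couplings and are only order-of-magnitude values. For $N=1$ the region requires $d\simeq3$.

To obtain a benchmark we set $Y_b=Y_\tau=\zeta=0$. Equation (12) then reduces to the familiar quadrature [12]:

$$\Delta_t(0)=Y_t^2\left[E\alpha_t\big|_T+\int_0^TE\,(\Sigma_t+A_t^2)\,d\ell\right],$$

$$z_t=1-6Y_t^2\int_0^\ell E\,d\ell',\qquad u_t=\frac{Y_t^2E}{z_t},\qquad (z_tA_t)'=z_t\sum_ic_{ti}a_iM_i .$$

Take $N=2$, $d=1.515$ and $T=0.32$. The boundary term is 0.56. At five equally spaced points, the integrand is $83.6,\ 38.2,\ 19.6,\ 10.9,\ 6.3$. Simpson's rule gives $\Delta_t(0)\simeq5.45$, while $m_{\tilde L}^2=3.67$. Table 3 shows the spectrum.

**Table 3.** Magnitudes of the running mass parameters, in TeV, for $N=2$, $d=1.515$, $F_\phi=300$ TeV, $M_{\rm Mess}\simeq9\times10^{14}$ GeV and $\tan\beta=10$.

| $M_1$ | $M_2$ | $M_3$ | $\tilde e_R$ | $\tilde e_L$ | $\tilde q_L$ | $\tilde t_R$ | $\tilde t_L$ | $A_t$ | $\mu$ | $m_A$ |
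|---|---|---|---|---|---|---|---|---|---|---|
| 1.54 | 1.54 | 10.3 | 2.1 | 3.6 | 10.5 | 7.8 | 9.5 | 8.9 | 6.8 | 7.8 |

For the relic abundance we rely on published calculations. With heavy sfermions and Sommerfeld enhancement, a degenerate bino–wino system saturates the observed density at about 2.8 TeV [15]. At 1.5 TeV it is underabundant. The sleptons of Table 3 are too heavy to change this conclusion. Raising $d$ to 1.7 makes the wino about 30% heavier than the bino, which is then strongly overabundant [20]. By continuity, the observed density is obtained at an intermediate value of $d$.

We have not recomputed $m_h$. The stop masses in Table 3 are of the size that effective field theory calculations require at this $\tan\beta$ [3]. Changing $F_\phi$ adjusts $m_h$ while leaving the mass ratios nearly fixed.

The light Higgs contribution to bino scattering is approximately [21]

$$\sigma_{\rm SI}\simeq8\times10^{-45}\,\mathrm{cm}^2\left(\frac{c_h}{0.1}\right)^2,\qquad |c_h|=\frac{2M_Z^2\sin^2\theta_W}{246\ \mathrm{GeV}}\,\frac{|M_1+\mu\sin2\beta|}{\mu^2-M_1^2}.$$

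For Table 3, this gives $\sigma_{\rm SI}<10^{-48}\,\mathrm{cm}^2$ for either sign of $\mu$.

There is also a bound on the whole bino–wino region with $N\ge2$. Every row of Table 1 gives $\Phi>3$ at $n=3.03$ and $G\le10.7$, so $|\mu|>1.9|M_1|$ for the couplings above. For $\tan\beta\ge10$ it follows that

$$\sigma_{\rm SI}\lesssim2.5\times10^{-47}\,\mathrm{cm}^2\left(\frac{1.5\ \mathrm{TeV}}{|M_1|}\right)^2 .$$

For comparison, the Higgsino points of Ref. [9] have cross sections of $4.5\times10^{-45}$ and $1.3\times10^{-44}\,\mathrm{cm}^2$, about two orders of magnitude above the LZ limit.

## 4 Conclusions

We have bounded the Higgsino mass analytically in positively deflected AMSB. Under assumptions (A)–(C), Eq. (8) holds for all values of the free parameters and includes the bottom and tau Yukawa couplings. It excludes a Higgsino LSP. At moderate $\tan\beta$, Eq. (15) also removes the previously reported funnel strips. The earlier Higgsino benchmarks do not satisfy the sum rules of the model.

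The scenario nevertheless has thermal dark matter. For $Nd\simeq3$ and a sufficiently high messenger scale, the LSP is a bino that coannihilates with winos. A spectrum with stops near 10 TeV has a bino near 1.5 TeV and a Higgsino more than four times heavier. The model therefore survives the LZ limit, which would have excluded the Higgsino points proposed earlier.

We close with two limitations. First, Eq. (8) is a statement about leading-order boundary conditions, one-loop running and the tree-level Higgs potential. We have not bounded higher-order corrections. They matter most at the lowest messenger scales, where $3\Delta_t$ and $m_{\tilde L}^2$ partly cancel. They will also shift $n_*$, and since $d$ must be adjusted at roughly the percent level, a precise benchmark requires pole masses and a Boltzmann calculation.

Second, the bound does not cover $N>5$, the gauge mediation limit $d\gg1$, stops far above 30 TeV, or additional interactions of the Higgs doublets. At this order, Higgsino dark matter in positively deflected AMSB requires leaving the domain (A)–(C) or extending the minimal model, as is done in Ref. [11].
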